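\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\div{{\rm div}\,}
\def\a{\alpha}
\def\p{\partial}
\def\D{{\sf D}}

\begin{document}

\title{\bf The sharp stability condition for relativistic current-vortex sheets and their existence in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study current-vortex sheets in ideal relativistic magnetohydrodynamics (RMHD). A planar sheet with distinct field planes is shown to be stable in $L_2$ if and only if some observer sees both flows aligned with their magnetic fields and slower than their cusp speeds. Under this covariant condition we prove local existence and uniqueness of nonplanar sheets, on any prescribed space-time and for the coupled Einstein--RMHD equations. The condition cannot be relaxed: every planar sheet violating it is a limit of stationary sheets whose linearization is ill-posed.
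\end{abstract}

\section{Introduction}

Magnetized outflows from compact objects are often bounded by thin layers carrying vorticity and electric current. Near the central object both the flow speed and the gravitational field are relativistic. This paper determines when the idealization of such a layer as a discontinuity obeys an energy estimate, and solves the nonlinear problem in that regime, with gravity included.

The RMHD equations for $U=(p,u,b,S)$ on a space-time with metric $g$ are \cite{An}
\begin{equation}\label{1}
\nabla_\a(\rho u^\a)=0,\quad \nabla_\a T^{\a\beta}=0,\quad
\nabla_\a(u^\a b^\beta-u^\beta b^\a)=0,\quad u^\a\p_\a S=0,
\end{equation}
\[
T^{\a\beta}=(w+B^2)u^\a u^\beta+qg^{\a\beta}-b^\a b^\beta,\qquad q=p+\tfrac12B^2 .
\]
Here $u$ is the unit 4-velocity, $b\perp u$ the magnetic field, $B^2=g(b,b)$, $S$ the entropy, $p=p(\rho,S)$ the pressure, and $w=\rho h$, where the relativistic enthalpy satisfies $h_\rho=p_\rho/\rho$. Put $K=\rho p_\rho$. We always assume $\rho>0$, $B>0$ and $0<K<w$; the last condition says that sound is slower than light. We write
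\[
R=K+B^2,\quad\theta=\frac KR,\quad M_A=w+B^2,\quad M_T=\frac w{\theta^2},\quad
c_A^2=\frac{B^2}{M_A},\quad c_T^2=\frac{\theta B^2}{w}.
\]
The Alfv\'en speed $c_A$ and the {\it cusp speed} $c_T$ satisfy $0<c_T<c_A<1$. Let $e=b/B$. We call $P={\rm span}(u,e)$ the {\it field plane}.

To include gravity we couple \eqref{1} to
\begin{equation}\label{2}
g^{\a\beta}\p_\a\p_\beta g_{\mu\nu}=Q_{\mu\nu}(x,g,\p g,U),
\end{equation}
with any smooth $Q$. The Einstein equations in harmonic coordinates have this form. A prescribed smooth metric $\bar g$ corresponds to $Q=\bar g^{\a\beta}\p_\a\p_\beta\bar g$.

A {\it current-vortex sheet} is a smooth hypersurface $\Sigma$ with solutions $(U^\pm,g^\pm)$ on its two sides, smooth up to $\Sigma$, such that
\begin{equation}\label{3}
u^\pm,\ b^\pm\ \mbox{are tangent to }\Sigma,\qquad [q]=0,\qquad [g]=[\p g]=0 .
\end{equation}
Our stability condition at a point of $\Sigma$ is
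\begin{equation}\label{C}
P^+\cap P^-=\mathbb R(u^++\lambda^+e^+)=\mathbb R(u^-+\lambda^-e^-)
\quad\mbox{with}\quad|\lambda^\pm|<c_T^\pm .
\end{equation}
An observer moving along this line sees two field-aligned flows with speeds $|\lambda^\pm|$.

A planar sheet is a piecewise constant solution in Minkowski space with $\Sigma=\{x^1=0\}$. We call it {\it $L_2$-stable} if there are $C,T>0$ such that
\begin{equation}\label{E}
\|\dot U(t)\|_{L_2}\le C\Bigl(\|\dot U(0)\|_{L_2}+\int_0^t\|f(s)\|_{L_2}\,ds\Bigr),\qquad0\le t\le T,
\end{equation}
for all smooth decaying solutions $\dot U$ of the linearization of \eqref{1}, \eqref{3}, with $g$ fixed and a force $f$ in the momentum equation.

\begin{theorem}\label{t1}
A planar sheet with $P^+\ne P^-$ is $L_2$-stable if and only if \eqref{C} holds.
\end{theorem}

For the nonlinear problem the data on $t=x^0=0$ are a smooth surface $\Sigma_0$ and the values of $U,g,\p_tg$, smooth up to $\Sigma_0$ from either side, for which $t=0$ is spacelike. A function is {\it flat} if it vanishes to infinite order at $t=0$. The data are {\it compatible} if, near each point of $\Sigma_0$, they are taken by some smooth $(\Sigma,U^\pm,g^\pm)$ satisfying \eqref{1}--\eqref{3} up to flat errors. This is clearly necessary for solvability.

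\begin{theorem}\label{t2}
Let compatible data satisfy \eqref{C} at every point of $\Sigma_0$. Then \eqref{1}--\eqref{3} has a solution with these data in a neighbourhood of $\Sigma_0$ in $\{t\ge0\}$, and any two solutions agree near $\Sigma_0$. If \eqref{2} is the Einstein system in harmonic coordinates and the data satisfy the Einstein constraints and the harmonic condition, then the solution satisfies the full Einstein equations ${\rm Ein}(g)=T$.
\end{theorem}

Our third result shows that \eqref{C} is the largest open condition on the traces under which the linearized problems are well-posed. It uses the displacement $z$ of Section 2.

\begin{theorem}\label{t3}
Let a planar sheet violate \eqref{C}. Arbitrarily close to it, in the $C^\infty$ topology on each side, there are exact sheets in Minkowski space, depending only on $x^1$, whose linearization satisfies no estimate
\begin{equation}\label{loss}
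\|\dot U(T)\|_{L_2}\le C\bigl(\|(z,\p_tz)|_{t=0}\|_{H^m}+\|f\|_{H^m(0<t<T)}\bigr),
\end{equation}
whatever $m$, $T>0$ and $C$ may be.
\end{theorem}

After a common preparation in Section 2, the theorems are proved in Sections 3, 4 and 5. We first relate them to earlier work.

Non-relativistic compressible sheets in three dimensions were constructed by Trakhinin \cite{T05,T09} and Chen and Wang \cite{CW}; see also \cite{Z}, and \cite{WY,MSTY} for two dimensions. Freist\"uhler and Trakhinin \cite{FT} extended the secondary symmetrization of \cite{T05} to special relativity. They obtained a sufficient condition for $L_2$-stability and indicated that the existence proof of \cite{T09} carries over.

To compare the conditions, let $v$, $H$, $\Gamma$ be the 3-velocity, magnetic 3-vector and Lorentz factor of a planar sheet, and put $m_0=c_T/B$. The 3-velocities of $u+\lambda e$, $|\lambda|\le c_T$, fill the {\it cusp segment}
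\[
I=\Bigl\{v+sH:\ \frac{-m_0}{\Gamma^2(1-m_0(v,H))}\le s\le\frac{m_0}{\Gamma^2(1+m_0(v,H))}\Bigr\}.
\]
Condition \eqref{C} says that $I^+$ and $I^-$ cross transversally at a point interior to both. The condition of \cite{FT} requires this of the largest subsegments centred at $v^\pm$. It is therefore more restrictive and depends on the frame. Their argument does give the sufficiency of \eqref{C} if this last simplification is omitted; the new part of Theorem \ref{t1} is necessity.

Relativistic vortex sheets \cite{CSW} and plasma-vacuum interfaces \cite{STW} have been studied in Minkowski space. Gravitating free boundaries are treated in \cite{T09b,MS} for fluids and in \cite{AOS} for elastic bodies. We know of no earlier existence theorem for gravitating current-vortex sheets.

Several of our tools are classical: the displacement formulation \cite{FR}, the field-aligned frame \cite{HT}, good unknowns \cite{Al}, a foliation by characteristic surfaces \cite{CS}, anisotropic norms \cite{Ch}, the variational method of \cite{Lions}, and the Nash--Moser theorem in Lagrangian variables \cite{Li}. That non-parallel fields control the front goes back to \cite{T05}. The instability mechanism is over-reflection \cite{Mi}, here of slow waves. The main device in Theorem \ref{t2} is to use the crossing points of the two families of field lines as coordinates. All constraints then hold identically, and the linearized problem, gravity included, becomes one coercive variational problem.

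We do not describe the set of planar sheets that merely have no exponentially growing modes. Theorem \ref{t3} concerns linearized problems, and uniqueness in Theorem \ref{t2} is meant within the chosen gauge.

\section{Symmetric form of the linearized equations}

We describe the plasma by labels $\Phi=(\Phi^1,\Phi^2,\Phi^3)$ and a fixed function $S_0$:
\begin{equation}\label{lab}
*(\rho u)=d\Phi^1\wedge d\Phi^2\wedge d\Phi^3,\qquad*(u\wedge b)=d\Phi^1\wedge d\Phi^2,\qquad S=S_0(\Phi).
\end{equation}
For any metric and any suitably oriented $\Phi$ with timelike fibres, these fields satisfy all equations \eqref{1} except the second, and $P=\ker d\Phi^1\cap\ker d\Phi^2$. The basic state in this section is any such configuration, not necessarily a solution.

The three satisfied equations imply that $\div b=g(b,\nabla_uu)$ and that $E^\beta=\nabla_\a T^{\a\beta}$ is orthogonal to $u$. Let $\Pi$ be the projection onto $u^\perp$. For a vector $V$ let $V_\perp$ be its part orthogonal to $P$, and $V_\|=g(V,e)$. Then
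\begin{equation}\label{mom}
E_\perp=(M_A\nabla_uu-\nabla_bb+\nabla q)_\perp,\qquad E_\|=w(\nabla_uu)_\|+\nabla_ep .
\end{equation}

A dot denotes a variation at a fixed space-time point. We write $O(\cdot)$ for linear expressions whose coefficients depend smoothly on finitely many derivatives of the basic state. Define $\xi\perp u$ by $\dot\Phi=-d\Phi(\xi)$. The right-hand sides of \eqref{lab} vary by $-\mathcal L_\xi$. Hence, up to $O(\xi,\dot g)$,
\begin{equation}\label{var}
\dot u=\nabla_u\xi,\quad\dot p=-K\div\xi,\quad
\dot b=\nabla_b\xi-b\,\div\xi+g(b,\nabla_u\xi)u,\quad\dot S=0 .
\end{equation}
Put $z=\xi_\perp+\theta\xi_\|e$ and $\pi=\dot q$. Then
\begin{equation}\label{pi}
\pi=-R\,\div z+O(z,\dot g),\qquad\dot p=\theta(\pi-B^2\nabla_e\xi_\|)+O(z,\dot g).
\end{equation}
Thus $\dot U=O(W)$, where $W=(z,\nabla_uz,\nabla_ez,\pi,\dot g,\p\dot g)$. In \eqref{mom} every quantity other than $q$ is differentiated only along $P$. Substitution therefore gives
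\begin{gather}
\dot E_\perp+\theta^{-1}\dot E_\|e=\mathcal Mz+\Pi\nabla\pi+O(W),\label{lin}\\
\mathcal Mz=M_A(\nabla_u^2-c_A^2\nabla_e^2)z_\perp+M_T(\nabla_u^2-c_T^2\nabla_e^2)z_\|\,e .\nonumber
\end{gather}

Suppose that $g$ is the fixed Minkowski metric and that the basic state is {\it stratified}: it depends only on $x^1$, with $u^1=b^1=0$ and $q$ constant. Such a state is an exact solution, and the remainders in \eqref{lin} and in the formula for $\pi$ vanish. Indeed, \eqref{var} holds exactly for the variations $\tilde Y=\dot Y+\xi^1\p_1Y$, we have $\tilde q=\dot q$, and $\nabla_uY,\nabla_bY$ vanish on the basic state and have variations $\nabla_u\tilde Y,\nabla_b\tilde Y$. Across a stratified sheet the linearized jump conditions are $[z^1]=[\pi]=0$.

For a covector $\zeta$ put $\omega=\zeta(u)$, $k_\|=\zeta(e)$, $k_\perp=\zeta_\perp$, and
\[
D_A=M_A(\omega^2-c_A^2k_\|^2),\quad D_T=M_T(\omega^2-c_T^2k_\|^2),\quad
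\Lambda=\frac{k_\perp^2}{D_A}+\frac{k_\|^2}{D_T}-\frac1R .
\]
If $\zeta$ is timelike, then
\begin{equation}\label{caus}
D_A>0,\qquad D_T>0,\qquad\Lambda<0 .
\end{equation}
To check the last inequality, take $\omega=1$ and $s=k_\|^2$. Then $k_\perp^2<1-s$, and $w>K$ gives
\[
\Lambda+\frac1R\le\frac{1-s}{w+B^2(1-s)}+\frac{\theta^2s}{w-\theta B^2s}<\frac{1-s+\theta s}{R-B^2s}=\frac1R .
\]

The principal part of \eqref{lin} is the Euler--Lagrange operator of one half of
\[
\mathcal Q=M_A\bigl(c_A^2|\nabla_ez_\perp|^2-|\nabla_uz_\perp|^2\bigr)
+M_T\bigl(c_T^2|\nabla_ez_\||^2-|\nabla_uz_\||^2\bigr)+R(\div z)^2 .
\]
Let $y$ be coordinates in which $dy^0$ is timelike and $P={\rm span}(\p_0,\p_\|)$, where $\p_\|$ is $\p_2$ or $\p_3$. Let $\mu\,dy$ be the volume element and write $z=\mu^{-1}z^i\,\Pi\p_i$, summed over $i=1,2,3$. Since $\Pi\p_i-\p_i\in P$,
\[
\div z=\mu^{-1}\p_iz^i+O(z^i,\p_0z^i,\p_\|z^i).
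\]
Apart from terms containing undifferentiated $z$, we thus have $\mathcal Q=-\mathcal Q_0+\mathcal Q_{01}+\mathcal Q_1$. Here $\mathcal Q_0$ is a quadratic form in the three quantities $\p_0z^i$, $\mathcal Q_1$ is a form in the four quantities $\p_\|z^i$, $\p_iz^i$, and $\mathcal Q_{01}$ collects the mixed terms.

\begin{lemma}\label{pos}
If $\p_0$ is parallel to $u+\lambda e$ with $|\lambda|<c_T$, then $\mathcal Q_0$ and $\mathcal Q_1$ are positive definite.
\end{lemma}

{\it Proof.} With $\zeta=dy^0$ and $V=\p_0z$ we have $\mathcal Q_0=D_A|V_\perp|^2+D_TV_\|^2-R\,\zeta(V)^2$. This is positive by \eqref{caus} and the Cauchy--Schwarz inequality. If $\p_0z=0$, then $\nabla_uz=-\lambda\nabla_ez$, so
\[
\mathcal Q_1=M_A(c_A^2-\lambda^2)|\nabla_ez_\perp|^2+M_T(c_T^2-\lambda^2)|\nabla_ez_\||^2+R(\div z)^2.\qquad\Box
\]

\section{Stability of planar sheets}

We take the Fourier transform in $x'=(x^2,x^3)$, with dual variable $k$. The entropy perturbation is transported and decouples. Every solution for $(\dot p,\dot u,\dot b)$ comes from a displacement, for almost all $k$. Indeed, \eqref{var} prescribes $\nabla_u\xi$, $\nabla_e\xi$ and $\div\xi$; the linearized continuity and induction equations are the integrability conditions; and the combination $(H,\nabla)$ of $\nabla_u$ and $\nabla_e$ is invertible when $(H,k)\ne0$. The problem is therefore
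\begin{equation}\label{pl}
\mathcal Mz+\Pi\nabla\pi=f,\qquad\pi=-R\,\div z,\qquad[z^1]=[\pi]=0 .
\end{equation}

\paragraph{Sufficiency.} Under \eqref{C} choose linear coordinates with $y^0=t$, $y^1=x^1$, $\p_0\in P^+\cap P^-$, $\p_2\in P^+$ and $\p_3\in P^-$. Multiply \eqref{pl} by $\p_0z$. The boundary flux $\pi\p_0z^1$ is continuous, so
\[
\frac d{dt}\int(\mathcal Q_0+\mathcal Q_1)=2\int g(f,\p_0z).
\]
By Lemma \ref{pos} the integrand on the left is comparable to $|(\dot p,\dot u,\dot b)|^2$. This proves \eqref{E}.

\paragraph{Slow waves.} Consider modes with covector $\zeta=-\tau\,dt+(k,dx')$, $|k|=1$. Now $k_\perp$ is a scalar, the component of $\zeta$ along the unit vector $e'$ tangent to $\Sigma$ and orthogonal to $P$. For $f=0$, also on stratified states, the equations are
\begin{equation}\label{ode}
\p_1\pi=D_Az^1,\quad\p_1z^1=\Lambda\pi,\quad D_Ag(z,e')=ik_\perp\pi,\quad D_Tz_\|=ik_\|\pi .
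\end{equation}
Put $\kappa^2=D_A\Lambda$.

As a polynomial in $\tau$, $D_T$ has positive leading coefficient, and its roots $\tau_l\le\tau_r$ are the extreme values of $(k,\cdot)$ on $I$. The roots $\a_l\le\a_r$ of $D_A$ come in the same way from the longer segment defined by $|\lambda|\le c_A$. Call $k$ {\it regular} if, on both sides, $k$ is not orthogonal to $I$ and $k_\perp\ne0$ at $\tau=\a_l,\a_r$. This excludes finitely many directions.

For regular $k$ we have $\kappa^2=k_\perp^2>0$ at $\a_l$ and $\a_r$. Moreover $\kappa^2\to-\infty$ as $\tau\uparrow\tau_l$, as $\tau\downarrow\tau_r$ and, by \eqref{caus}, as $\tau\to\pm\infty$. Since $D_T\kappa^2$ is a quartic, $\kappa^2$ takes each value in $(-\infty,0]$ exactly once, simply, in each of
\[
(-\infty,\a_l),\quad(\a_l,\tau_l),\quad(\tau_r,\a_r),\quad(\a_r,\infty),
\]
and nowhere else in $\mathbb C$.

Let $s_l,s_r$ be the two middle roots of the quartic. They are continuous in $k$ on the whole circle, and $\a_l\le s_l\le\tau_l\le\tau_r\le s_r\le\a_r$. The {\it left and right bands} $(s_l,\tau_l)$ and $(\tau_r,s_r)$ are nonempty unless $k\perp I$; in that case all six numbers equal $(k,v)$.

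For ${\rm Im}\,\tau>0$ choose ${\rm Re}\,\kappa>0$ and set $F=D_A/\kappa$. Decaying solutions satisfy $\pi=\mp F^\pm z^1$ on the side $\pm$. On the bands $D_A<0$, and $\kappa^2$ decreases on the left band and increases on the right one. Hence the boundary values of $F$ are
\begin{equation}\label{sign}
F=-i|F|\ \mbox{ on the left band},\qquad F=i|F|\ \mbox{ on the right band}.
\end{equation}
For regular $k$, $|F|$ tends to $0$ at $\tau_l,\tau_r$ and to $\infty$ at $s_l,s_r$.

\begin{lemma}\label{flux}
If \eqref{E} holds, there is $C$ such that
\[
|\omega^+|\,|F^+F^-|\le C|\omega^-|\,|F^++F^-|^2
\]
whenever $k$ is regular and $\tau$ lies in a band of each side.
\end{lemma}

{\it Proof.} By scaling, \eqref{E} holds for all $t$ with the same constant. By superposing nearby wave vectors, it holds for single modes. Replace $\tau$ by $\tau+i\gamma$ and let $t\to\infty$. This gives $\gamma\|\dot U\|\le C\|f\|$, with norms in $L_2(dx^1)$. In particular $F^++F^-\neq0$ for $\gamma>0$.

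Let $z_\pm$ be the decaying solutions of \eqref{ode} with $z^1(0)=1$. Let $z_-^*$ be the analogue of $z_-$ for $-\zeta$; it has the same modulus. Solve \eqref{pl} with $f=\overline{z_-^*}$ for $x^1<0$ and $f=0$ for $x^1>0$. Green's formula gives $(F^++F^-)z^1(0)=-\|z_-\|^2$. On the side $+$ we have $z=z^1(0)z_+$ and $|\dot U|\ge c|\omega^+||z|$. Therefore
\begin{equation}\label{res}
\gamma|\omega^+|\,\|z_+\|\,\|z_-\|\le C|F^++F^-| .
\end{equation}

On either side, $\gamma\|z_\pm\|^2=\gamma|z_\pm(0)|^2/(2{\rm Re}\,\kappa)$ tends to $|z_\pm(0)|^2|\kappa|/|\p_\tau\kappa^2|$ as $\gamma\to0$. In a band, $c_T|k_\||<|\omega|<c_A|k_\||$. Hence $|\p_\tau D_A|+|\p_\tau D_T|\le C|\omega|$ and, by \eqref{ode}, $|F|=|\pi(0)|\le C|\omega||z_\pm(0)|$. Using \eqref{ode} once more,
\[
\frac{|F|\,|\p_\tau\kappa^2|}{|\kappa|}\le|\p_\tau D_A|+|\pi(0)|^2|\p_\tau\Lambda|\le C|\omega|\,|z_\pm(0)|^2 .
\]
So $\lim\gamma\|z_\pm\|^2\ge c|F^\pm|/|\omega^\pm|$. Insert this in the square of \eqref{res}. $\Box$

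\paragraph{Necessity.} Let $P^+\ne P^-$, so that $I^\pm$ lie on distinct lines, and let \eqref{C} fail.

Suppose first that $I^+\cap I^-=\emptyset$. Put
\begin{equation}\label{J}
J=\{k:\ \tau_r^-<\tau_l^+\},\qquad\Delta=s_r^--s_l^+ .
\end{equation}
The set $J$ is a nonempty open arc. At its ends $\tau_r^-=\tau_l^+$. There $\Delta>0$, since otherwise all bands would be empty and both segments would lie on one line. Thus, for some regular $k\in J$, the left band of $+$ overlaps the right band of $-$. The ratio $|F^+/F^-|$ tends to $\infty$ at the left end of the overlap and to $0$ at the right end. Where it equals $1$, \eqref{sign} gives $F^++F^-=0$. By Lemma \ref{flux}, \eqref{E} is false.

Otherwise the segments meet at a point $V$ which is an end of one of them, say of $I^+$. Choose $k_-\perp I^-$ with $\tau_l^+=(k_-,V)$. Let regular $k$ tend to $k_-$ from a side on which $\tau_l^-<(k,V)=\tau_l^+$. The left band of $-$ shrinks to a point, so its closure eventually lies in the left band of $+$. It then contains a point where $F^+=F^-$. Lemma \ref{flux} would give $|\omega^+|\le4C|\omega^-|$ there. But $\omega^-\to0$, while $|\omega^+|\to\Gamma^+|(k_-,V-v^+)|\ne0$. This completes the proof of Theorem \ref{t1}.

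\section{Existence of current-vortex sheets in general relativity}

It suffices to prove existence and uniqueness of germs at each point of $\Sigma_0$, because unique germs along a closed set glue to a solution near that set. We work at the origin and assume that $\p/\p x^1$ is transversal to $\Sigma$.

\paragraph{Coordinates.} On each side, the restriction of $*(u\wedge b)$ to $t=0$ is a closed nonzero 2-form whose kernel is tangent to $\Sigma_0$. Take a first integral $\Phi^1$ of this kernel which is a defining function for $\Sigma_0$, positive on the given side. Two quadratures then give $\Phi^2$ and $\Phi^3$ such that \eqref{lab} holds on $t=0$, with a suitable $S_0$.

Take the approximate solution provided by compatibility. Transport the labels along a vector field tangent to $\Sigma$ that differs from $u^\pm$ by a flat term. The forms in \eqref{lab} are Lie transported, so \eqref{lab} holds up to flat errors. For an exact solution we transport along $u^\pm$, and \eqref{lab} holds exactly.

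For $y^1\ge0$ define maps $X_\pm(y)=(y^0,X^1_\pm,X^2,X^3)$, with common last two components, by
\begin{equation}\label{X}
\Phi^1_\pm\circ X_\pm=y^1,\qquad\Phi^2_+\circ X_+=y^3,\qquad\Phi_-^2\circ X_-=y^2 .
\end{equation}
These four equations for $(X^1_\pm,X^2,X^3)$ have a nonsingular Jacobian at the origin. Indeed, a null vector would give a single vector in $P^+\cap P^-$ with zero time component, which \eqref{C} excludes. Each $X_\pm$ is a coordinate system on its side, and
\[
P^+={\rm span}(\p_0,\p_2),\qquad P^-={\rm span}(\p_0,\p_3).
\]
On $y^1=0$ the vector $\p_0$ spans $P^+\cap P^-$. Hence Lemma \ref{pos} applies on both sides near the origin.

Our unknown is
\[
\Psi=(X^1_\pm,X^2,X^3,\sigma_\pm,G_\pm),\qquad\sigma_\pm=\Phi^3_\pm\circ X_\pm,\quad G_\pm=g\circ X_\pm .
\]
It determines all fields by \eqref{X} and \eqref{lab}, and tangency in \eqref{3} is automatic. The interior equations are $\mathbb L(\Psi)=0$, where $\mathbb L$ consists of the covariant components $E_1,E_2,E_3$ in the $x$-coordinates and the residual of \eqref{2}, composed with $X_\pm$. The other conditions read, on $y^1=0$,
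\begin{gather}
X^1_+=X^1_-,\qquad G_+=G_-,\label{j1}\\
(\p_1X^1_+,\p_1G_+)=\mathcal R,\label{j2}
\end{gather}
where $\mathcal R$ is a smooth function of $y$, $\Psi$ and the remaining first derivatives. To see this, note that changing $\p_1X_+^1$ changes $\mu_+$, leaves $u^+$ fixed, and scales $\rho^+,b^+$ like $1/\mu_+$. So $\p q/\p\log\mu=-R\ne0$, and $[q]=0$ can be solved for $\p_1X^1_+$. Then $[\p g]=0$ determines $\p_1G_+$, linearly in the other derivatives of $G_\pm$.

\paragraph{The nonlinear map.} Let $\Omega=[0,1]\times\mathbb R_+\times\mathbb R^2$, and let $\chi$ denote cut-off functions equal to $1$ near $0$. Correct the approximate $\Psi$ by a flat term so that \eqref{j1} holds. Cut off so that, outside a small ball, $X$ and $\sigma$ equal their linear Taylor polynomials, and $G$ and $S_0$ their values at the origin. Cut off $Q$ in $x$ as well. Finally restore \eqref{j2} by adding $y^1\chi(y^1/\delta)r(y^0,y^2,y^3)$ to $(X^1_+,G_+)$, with $\delta$ small; the function $r$ is flat near the origin.

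We obtain $\Psi^0$ on $\Omega$ satisfying \eqref{j1} and \eqref{j2}, with $\mathbb L(\Psi^0)$ flat near the origin. The quantities $\p X,\p\sigma,G,S_0$ are as close to constants as we wish. If we started from an exact solution, $\Psi^0$ agrees with it near the origin.

Write $\p_*=(\p_0,\p_2,\p_3)$. Let $\mathbb F$ be the space of flat smooth vector functions on $\Omega$ for which all the norms
\[
\|f\|_m=\sum_{2j+|\a|\le m}\|\p_1^j\p_*^\a f\|_{L_2}
\]
are finite. Let $\mathbb E\subset\mathbb F$ consist of those $\hat\Psi$ that satisfy \eqref{j1} and $\p_1\hat X^1_+=\p_1\hat G_+=0$ on $y^1=0$.

Using Seeley's extension to $\mathbb R^4$, define norms $|\cdot|_m$ by the Fourier weight $(1+|\eta_1|+|\eta_*|^2)^{m/2}$. They satisfy the interpolation inequalities, and $\|f\|_m\le C|f|_m\le C'\|f\|_{m+1}$. Extension, restriction and lifting of traces exhibit $\mathbb E$ and $\mathbb F$ as tame direct summands of this Fourier scale, so they are tame spaces.

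For small $\hat\Psi\in\mathbb E$ there is exactly one boundary function $r$ for which
\[
\Psi=\Psi^0+\hat\Psi+y^1\chi(y^1)r
\]
satisfies \eqref{j2}, the last term again being added to $(X^1_+,G_+)$ only. Put $\mathcal N(\hat\Psi)=\mathbb L(\Psi)-\mathbb L(\Psi^0)$. This map is composed of traces and nonlinear differential operators. By Sobolev embedding and interpolation it is smooth tame, with values in $\mathbb F$.

\begin{lemma}\label{inv}
For $\hat\Psi$ near $0$, the derivative $\mathcal N'(\hat\Psi):\mathbb E\to\mathbb F$ is bijective, and the inverses form a tame family. There is $\nu>0$ such that, if the source vanishes on $\{y^0+\nu|(y^1,y^2,y^3)|<\epsilon\}$ with $\epsilon<1$, then so does the corresponding variation $\delta\Psi$.
\end{lemma}

{\it Proof. Step 1: variational form.} Let $Z=(z^i_\pm,\dot g_\pm)$. We have
\[
\dot\Phi^{1,2}=-d\Phi^{1,2}(\delta X),\qquad
\dot\Phi^3=\delta\sigma-d\Phi^3(\delta X),\qquad\dot g=\delta G-\delta X\cdot\p g .
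\]
Since the Jacobian of \eqref{X} is nonsingular, $\delta\Psi\mapsto Z$ is a pointwise linear isomorphism, and $z-\delta X\in P$. Define the constant coefficient operator
\[
\D Z=(\p_0Z;\ \p_2z^i_+,\ \p_3z^i_-,\ \p_iz^i_\pm,\ \p_j\dot g_\pm),\qquad j=1,2,3 .
\]
The vector $W$, now comprising both sides, is pointwise equivalent to $(Z,\D Z)$. By \eqref{lin} and $g(u,\dot E)=O(W)$, the linearized equations take the following form after an invertible pointwise change of the source $f=(f',f'')$:
\begin{equation}\label{int}
\mathcal Mz+\Pi\nabla\pi=f'+O(W),\qquad-g^{\a\beta}\p_\a\p_\beta\dot g=f''+O(W).
\end{equation}
The state $\Psi$ satisfies $[q]=[g]=[\p g]=0$ exactly. So only the normal component of $\delta X$ enters the linearized jump conditions, which are
\begin{gather}
z^1_++z^1_-=0,\qquad\dot g_+=\dot g_-,\label{ess}\\
[\pi]=O(z^1_+),\qquad[\p_N\dot g]=O(z^1_+).\label{nat}
\end{gather}
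Here $\p_N$ is the normal derivative, and $z^1_\pm$ is the flux of $z_\pm$ into its own side.

Pair \eqref{int} with a test function $Z'$ satisfying \eqref{ess}, integrate against $\mu_\pm dy$, and add the two sides. By \eqref{nat} the boundary terms have the forms $\int c\,z^1_+z'^1_-$ and $\int c\,z^1_+\dot g'_+$. We turn both into volume integrals. The second equals $-\int\p_i(c\,z^i_+\dot g'_+)$. The first equals $-\int\p_1(c\,z_+^1z'^1_-)$, in which we substitute
\[
\p_1z^1_+=\p_iz^i_+-\p_2z^2_+-\p_3z^3_+,\qquad
\p_1z'^1_-=\p_iz'^i_--\p_3z'^3_--\p_2z'^2_- .
\]
Only the last term of each formula is missing from $\D Z$, respectively $\D Z'$. Integrating by parts moves $\p_3$ onto $z'^1_-$ and $\p_2$ onto $z^1_+$, and these derivatives do belong to the lists.

Hence a smooth $Z$ satisfying \eqref{ess} solves \eqref{int}, \eqref{nat} if and only if
\begin{equation}\label{weak}
a(Z,Z'):=\int\langle A\D Z+A_1Z,\D Z'\rangle+\langle A_2\D Z+A_3Z,Z'\rangle\,dy=\int\langle f,Z'\rangle\,dy
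\end{equation}
for all test functions, with $f$ renormalized pointwise. The symmetric matrix $A$ represents the principal part of $\sum_\pm\mu_\pm(\mathcal Q+g^{\a\beta}\p_\a\dot g\cdot\p_\beta\dot g)$.

Extend $f$ and the coefficients to all $y^0\in\mathbb R$ by Seeley's operator and a cut-off. We keep $f=0$ for $y^0<0$ and keep $A$ close to a constant matrix. For a fixed large $r_0$ put $N_i=1+|\hat\Psi|_{i+r_0}$, and restrict $\hat\Psi$ to a small ball of $|\cdot|_{r_0}$. The derivatives $\p_1^j\p_*^\a$ of the coefficients with $2j+|\a|\le i+2$ are bounded by $C_iN_i$. Set
\[
\mathcal S_m=\sum_{i\le m}N_i\|f\|_{m-i}.
\]
Interpolation gives $N_i\mathcal S_{m-i}\le C_m\mathcal S_m$ and $\mathcal S_m\le C_m(|f|_m+N_m|f|_0)$.

{\it Step 2: coercivity.} There are $\gamma_0,\nu,c>0$ such that
\begin{equation}\label{coer}
a(Z,e^{-2\vartheta}\p_0Z)\ge c\int\vartheta_0\,e^{-2\vartheta}\bigl(|Z|^2+|\D Z|^2\bigr)
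\end{equation}
for every Lipschitz $\vartheta$ with $\vartheta_0:=\p_0\vartheta\ge\gamma_0$ and spatial gradient at most $\nu\vartheta_0$.

Indeed, integrate by parts in $y^0$. In the term containing $A$ the mixed part cancels, leaving $\vartheta_0e^{-2\vartheta}$ times
\[
\sum_\pm\mu_\pm\bigl(\mathcal Q_0+\mathcal Q_1-g^{00}|\p_0\dot g|^2+g^{ij}\p_i\dot g\cdot\p_j\dot g\bigr)+O(\nu+\gamma_0^{-1})|\D Z|^2,
\]
where the metric is written in the $y$-coordinates. This is positive definite by Lemma \ref{pos} and because $dy^0$ and $\p_0$ are timelike. The other terms are bounded by $C\int e^{-2\vartheta}(\vartheta_0|Z||\D Z|+|W|^2)$. They are absorbed for large $\gamma_0$, using
\[
\int\vartheta_0e^{-2\vartheta}|Z|^2=\int e^{-2\vartheta}\langle Z,\p_0Z\rangle
\le\gamma_0^{-1}\int\vartheta_0e^{-2\vartheta}|Z||\p_0Z| .
\]

{\it Step 3: existence and tangential derivatives.} Let $\|\cdot\|_{(\gamma)}$ be the $L_2$ norm with weight $e^{-\gamma y^0}$, $\gamma\ge\gamma_0$. Let $\mathcal V_n$ consist of those $Z$ that satisfy \eqref{ess}, have $\|(Z,\D Z)\|_{(\gamma)}<\infty$, and for which the tangential spectrum of $e^{-\gamma y^0}Z$ lies in the ball of radius $n$. The operators $\p_*$ and their weighted adjoints are bounded on $\mathcal V_n$, and $\p_0$ is invertible. By \eqref{coer} and the Lax--Milgram lemma, some $Z\in\mathcal V_n$ satisfies \eqref{weak} for all $Z'\in e^{-2\gamma y^0}\mathcal V_n$.

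Take $Z'=(-\p_*)^\a(e^{-2\gamma y^0}\p_0\p_*^\a Z)$ with $|\a|\le m$. In the commutator paired with $\p_0\D\p_*^\a Z$, integrate by parts once more in $y^0$ and use $\gamma\|\cdot\|_{(\gamma)}\le\|\p_0\cdot\|_{(\gamma)}$. Then \eqref{coer} gives
\[
\gamma\|\p_*^\a W\|_{(\gamma)}\le C_m\Bigl(\|\p_*^\a f\|_{(\gamma)}+\sum_{|\beta|\le|\a|}N_{|\a|-|\beta|}\|\p_*^\beta W\|_{(\gamma)}\Bigr).
\]
For $\gamma\ge\gamma_m$ the terms with $|\beta|=|\a|$ are absorbed. By induction, $\|\p_*^\a W\|_{(\gamma)}\le C\mathcal S_{|\a|}$, uniformly in $n$. A weak limit solves \eqref{weak}.

The solutions obtained for two values $\gamma,\gamma'$, with $m\geq1$, coincide: apply \eqref{coer} to their difference with $\vartheta=\max(\gamma y^0,\gamma'y^0)$. So one solution has all tangential derivatives. By \eqref{coer} it satisfies $\|e^{-\vartheta}W\|_{L_2}\le C\|e^{-\vartheta}f\|_{L_2}$ for $\vartheta=\gamma y^0$ and for $\vartheta=\gamma(y^0+\nu|(y^1,y^2,y^3)|)$. Letting $\gamma\to\infty$ shows that $Z=0$ for $y^0<0$ and proves the last assertion of the lemma.

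For injectivity, extend a smooth flat solution with $f=0$ beyond $y^0=1$, keeping \eqref{ess}. Then $a(Z,e^{-2\gamma y^0}\p_0Z)=O(e^{-2\gamma})$, so \eqref{coer} gives $Z=0$ on $\Omega$.

{\it Step 4: normal derivatives.} On $\Omega$ the solution satisfies \eqref{int} in distributions. Split $W$, on both sides, into
\[
W_{\rm I}=(z^1,\p_0z^1,\p_\|z^1,\pi,\dot g,\p\dot g),\qquad
W_{\rm II}=(z^j,\p_0z^j,\p_\|z^j)_{j=2,3}.
\]
The formula for $\pi$ and its derivatives along $\p_0,\p_\|$, the component of the momentum equation along $\Pi\p_1$, and the wave equation give
\begin{equation}\label{nI}
\p_1W_{\rm I}=O(\p_*W,W,f).
\end{equation}
For the wave equation we used that the surfaces $y^1={\rm const}$ are timelike.

The components along $\Pi\p_2,\Pi\p_3$ contain no $\p_1$. Their principal part in $(z^2,z^3)$ is $\mathsf m_0\p_0^2+\mathsf m_1\p_0\p_\|-\mathsf m_2\p_\|^2$ with symmetric matrices. Here $\mathsf m_0>0$ by \eqref{caus}, and $\mathsf m_2>0$ because $|\lambda|<c_T<c_A$. Hence
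\begin{equation}\label{nII}
\mathcal TW_{\rm II}=O(\p_*W_{\rm I},W,f),
\end{equation}
where $\mathcal T$ is symmetric hyperbolic in $(y^0,y^2,y^3)$, with $y^1$ as a parameter. The initial data are zero.

We prove $\|W\|_m\le C_m\mathcal S_m$ by induction on $m$ and, for fixed $m$, on the number $j$ of normal derivatives. Step 3 is the case $j=0$. Let $2(j+1)+l=m$. Equation \eqref{nI} bounds $\p_1^{j+1}\p_*^\a W_{\rm I}$ for $|\a|\le l+1$ in terms of derivatives of $W$ of weight at most $m$ containing at most $j$ normal ones. Now apply $\p_1^{j+1}\p_*^\a$, $|\a|\le l$, to \eqref{nII}; difference quotients in $y^1$ justify this. The standard energy estimate and Gronwall's lemma bound $\p_1^{j+1}\p_*^\a W_{\rm II}$. In both steps the remaining commutators are at most $C_m\sum_{i\ge1}N_i\|W\|_{m-i}\le C_m'\mathcal S_m$.

So $Z\in\mathbb F$, it satisfies \eqref{nat}, and it obeys a tame estimate. We recover $\delta\Psi$ pointwise, and then $\delta\hat\Psi$ by subtracting $y^1\chi(y^1)\,\p_1(\delta X^1_+,\delta G_+)|_{y^1=0}$. Continuity of the inverse in $\hat\Psi$ follows from the estimate and the resolvent identity. $\Box$

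\paragraph{Proof of Theorem \ref{t2}.} We use the Nash--Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{Ha}: a smooth tame map between tame spaces, whose derivative is bijective on an open set with a tame family of inverses, is locally invertible there with a smooth inverse. By Lemma \ref{inv} it applies to $\mathcal N$ near $0$.

Since $\mathbb L(\Psi^0)$ is flat near the origin, $\chi(y/\epsilon)\mathbb L(\Psi^0)\to0$ in $\mathbb F$ as $\epsilon\to0$. For small $\epsilon$ we can therefore solve $\mathcal N(\hat\Psi)=-\chi(y/\epsilon)\mathbb L(\Psi^0)$. Near the origin the resulting $\Psi$ is a solution with the prescribed data.

For uniqueness, describe two solutions $\Psi,\Psi'$ by the same initial labels. The equations determine all derivatives at $t=0$, so $\Psi'-\Psi$ is flat. Build $\Psi^0$ from $\Psi$. Near the origin $\Psi'$ corresponds to a flat $\hat\Psi'$. Choose $\chi$ with $\p_1\chi=0$ on $y^1=0$. Then $\hat\Psi_\epsilon=\chi(y/\epsilon)\hat\Psi'$ belongs to $\mathbb E$ and tends to $0$, and $f=\mathcal N(\hat\Psi_\epsilon)$ vanishes near the origin. For small $\epsilon$ the path $\mathcal N^{-1}(sf)$, $0\le s\le1$, joins $0$ to $\hat\Psi_\epsilon$. Its derivative solves the linearized problem with source $f$. By Lemma \ref{inv} the corresponding state does not change in a fixed neighbourhood of the origin. Hence $\Psi'=\Psi$ there.

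In the Einstein case put $\mathcal H^\mu=g^{\a\beta}\Gamma^\mu_{\a\beta}$. The reduced equations say that
\[
{\rm Ein}(g)_{\mu\nu}-T_{\mu\nu}=\nabla_{(\mu}\mathcal H_{\nu)}-\tfrac12g_{\mu\nu}\nabla_\a\mathcal H^\a .
\]
On each side $\mathcal H$ solves a homogeneous linear wave equation with zero Cauchy data, by the Bianchi identity and the constraints \cite{CB}. Since $\mathcal H$ is continuous, $[\p_\mu\mathcal H_\nu]=N_\mu\psi_\nu$ for the unit normal $N$ and some $\psi$. The Gauss--Codazzi equations and $[\p g]=0$ give $[{\rm Ein}(g)]N=0$, and $[T]N=[q]N=0$. Contracting the jump of the displayed identity with $N$ yields $\psi=0$. So $\mathcal H$ is $C^1$ and piecewise smooth, and the usual energy estimate gives $\mathcal H=0$. This proves Theorem \ref{t2}. For a prescribed metric $\bar g$ with its own data, the same energy estimate gives $g=\bar g$.

\section{Ill-posedness beyond the cusp speed}

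Lorentz boosts of one side along $\Sigma$ preserve $q$ and hence the jump conditions. A boost in the direction $k$ strictly increases each of the speeds $\a_l,\dots,\a_r$ belonging to $k$.

If \eqref{C} fails, then $\tau_r^-\le\tau_l^+$ for some $k$. After arbitrarily small boosts we may therefore assume that $I^\pm$ are disjoint and lie on distinct lines. With $J$ and $\Delta$ as in \eqref{J}, we may also assume that $\Delta\ne0$ at the directions orthogonal to $I^+$ or $I^-$.

\begin{lemma}\label{geo}
After interchanging the sides if necessary, the function
\[
\varrho(k)=|F^+/D_A^-|\,\big|_{\tau=s_r^-}
\]
is unbounded on the set of regular $k$ with $s_l^+<s_r^-<\tau_l^+$.
\end{lemma}

{\it Proof.} One of the two lines misses the other segment, since otherwise their common point would lie in both segments. Say the line of $I^-$ misses $I^+$. Then $J$ contains some $k_-\perp I^-$. If $\Delta(k_-)>0$, then at $k_-$ the point $s_r^-=\tau_r^-$ lies inside the left band of $+$. As $k\to k_-$, we have $D_A^-\to0$ while $F^+$ stays away from $0$. This proves the claim in that case.

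If $\Delta(k_-)<0$, recall that $\Delta>0$ at the ends of $J$. So $\Delta$ has a zero $k_*\in J$ which bounds an arc where $\Delta>0$. This direction is orthogonal to neither segment, so $\tau_r^-<s_r^-=s_l^+<\tau_l^+$ there.

Along that arc let $\varrho'=|F^-/D_A^+|$ at $\tau=s_l^+$. This is the function $\varrho$ for interchanged sides and reversed $k$. We have
\[
\varrho\varrho'=\Bigl|\frac{D_A^+(s_r^-)}{D_A^+(s_l^+)}\Bigr|\,
\Bigl|\frac{D_A^-(s_l^+)}{D_A^-(s_r^-)}\Bigr|\,\frac1{|\kappa^+(s_r^-)\kappa^-(s_l^+)|}.
\]
Since $\a_l^+<s_l^+<s_r^-<\a_r^-$, and since $\a_r^+$ and $\a_l^-$ stay away from the limit point, the first two factors are bounded below. Both values of $\kappa$ tend to $0$ as $k\to k_*$. Hence $\varrho$ or $\varrho'$ is unbounded. $\Box$

\medskip
All functions of $k$ considered here are semialgebraic. So there is an arc of the directions in Lemma \ref{geo}, ending at some $k_*$, along which $\varrho\ge c\epsilon^{-\iota}$, where $\epsilon=|k-k_*|$ and $\iota>0$. Along it the quantities $\varrho$, $|D_A^\pm|$, $|D_T^\pm|$, $|\kappa^+|$ and $\p_\tau(\kappa^-)^2>0$, taken at $\tau=s_r^-$, lie between $\epsilon^C$ and $\epsilon^{-C}$.

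\paragraph{The basic state.} Keep the side $+$ constant. At depth $x=-x^1$, boost the side $-$ with rapidity $\delta x\chi(x)$ in a fixed direction $k_0$. This gives an exact stratified sheet, which tends to the planar one as $\delta\to0$.

Extend $s=s_r^-$ homogeneously of degree one in $k$. The Lorentz transformation of covectors gives
\[
\p_xs|_{x=0}=\delta\,(k_0,\,k-s\nabla_ks).
\]
The vector $k-s\nabla_ks$ has scalar product $1-s^2\ge c>0$ with $k$. Being semialgebraic, it has a limiting direction along the arc. Let $k_0$ be opposite to that direction and fix $\delta>0$. Then $\beta:=-\p_xs|_{x=0}$ satisfies $c\le\beta\le\epsilon^{-C}$. Slow waves close to the edge of the band are thus trapped near the sheet.

\paragraph{Growing modes.} Use the covector $n\zeta$ with $n=\epsilon^{-N}$, where $N$ is large compared with the exponents $C$ above. On the side $-$, \eqref{ode} becomes
\[
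D_A\p_x(D_A^{-1}\p_x\pi)=n^2\kappa^2\pi .
\]
Define $d>0$ by $n^2d^3\beta\,\p_\tau(\kappa^-)^2=1$, and put $x=dY$ and $\tau=s+\beta d\,\nu$. For $0\le Y\le\log n$ and complex $|\nu|\le3$, Taylor expansion gives
\[
\pi_{YY}=\bigl(Y+\nu+O(n^{-1/2})\bigr)\pi+O(n^{-1/2})\pi_Y .
\]
Let $\pi$ have the Cauchy data of the Airy function ${\rm Ai}(Y+\nu)$ at $Y=\log n$. It is holomorphic in $\nu$ and real for real $\nu$. Variation of constants, integrating towards $Y=0$, in which direction ${\rm Ai}$ is the dominant solution, gives
\begin{equation}\label{airy}
|\pi-{\rm Ai}(Y+\nu)|+|\pi_Y-{\rm Ai}'(Y+\nu)|\le Cn^{-1/3}e^{-Y^{3/2}/2}.
\end{equation}

We match with the decaying solution on the side $+$, for which $\pi=-nF^+z^1$. Continue $F^+$ holomorphically across its left band. By \eqref{sign}, the matching condition is
\begin{equation}\label{match}
\frac{\pi}{\pi_Y}\Big|_{Y=0}=\frac{F^+}{nd\,D_A^-}=\frac{i\varrho}{nd}\,(1+o(1)),
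\end{equation}
uniformly in $\nu$. Here $\varrho/(nd)\to0$.

The first zero of ${\rm Ai}$ lies in $(-3,0)$, and ${\rm Ai}/{\rm Ai}'$ has derivative $1$ there. By \eqref{airy} and reality, the left side of \eqref{match} has a simple {\it real} zero $\nu_0$ nearby, with derivative $1+o(1)$. Rouch\'e's theorem gives a simple root $\nu=\nu_0+i\varrho(1+o(1))/(nd)$ of \eqref{match}. Its growth rate is
\[
\gamma_n=n\,{\rm Im}\,\tau=\beta\varrho\,(1+o(1))\ge c\,n^{\iota/N}.
\]
In particular ${\rm Im}\,\tau>0$, and the solution on the side $+$ decays at a rate at least $n^{-C}$.

Cut off the displacement on the side $-$ between $Y=\frac12\log n$ and $Y=\log n$. The jump conditions still hold exactly. By \eqref{airy}, the resulting force is $O(n^{-\infty})e^{\gamma_nt}$ in every Sobolev norm in $(t,x^1)$. The initial data have polynomial size in $n$, while $\|\pi(T)\|_{L_2}\ge n^{-C}e^{\gamma_nT}$. After superposing nearby wave vectors as in Section 3, estimate \eqref{loss} would give
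\[
n^{-C}e^{\gamma_nT}\le Cn^{C_m}+O(n^{-\infty})e^{\gamma_nT}.
\]
This is false for large $n$. Theorem \ref{t3} is proved.

\end{document}
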